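# Probing the weak mixing angle at high energy with a momentum sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drell-Yan production at large mass can test the running of the weak mixing angle. The best existing projection for the LHC assumes the Standard Model running of the electromagnetic coupling $\alpha$, and is limited by the parton distribution functions (PDFs) at large $x$.

We address both limitations by weighting neutral-current and charged-current events with the fourth power of the transverse mass. The weighted rates obey a sum rule in which the shapes of the PDFs drop out and only parton momentum fractions remain, up to calculable corrections. For the High-Luminosity LHC and $\mu\simeq1$ TeV, analytic error propagation gives a PDF uncertainty of 0.7% on $\sin^2\theta_w^{\overline{MS}}(\mu)$, compared with 1.6% in the existing projection. With stated assumptions on the systematic errors, the total is 1.3% instead of 1.9%. A second form of the sum rule needs neither $\alpha(\mu)$ nor the luminosity, and reaches 1.6%.

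## 1 Introduction

In the $\overline{MS}$ scheme the weak mixing angle is a ratio of running gauge couplings,

$$
s_w^2\equiv\sin^2\theta_w^{\overline{MS}}(\mu)=\frac{4\pi\alpha(\mu)}{g_2^2(\mu)},\qquad t\equiv\frac{g_1^2}{g_2^2}=\frac{s_w^2}{1-s_w^2}. \tag{1}
$$

In the Standard Model (SM) it grows from 0.2312 at $M_Z$ to 0.2435 at 1 TeV. New states with electroweak (EW) charges would change this growth.

Del Pio, Amoroso and collaborators [1,2] studied its determination from the triple differential neutral-current (NC) Drell-Yan cross section. At the High-Luminosity LHC (HL-LHC) they expect a precision of 1.9% at 1 TeV, of which 1.6% comes from the NNPDF3.1 PDFs. A recent review [3] still takes this as the reference projection. The sensitivity comes mainly from the absolute rate. The method therefore needs the luminosity, the value of $\alpha(\mu)$, and the quark and antiquark densities at large $x$, which can themselves absorb new physics [4].

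The use of charged-current (CC) data to separate $g_1$ from $g_2$ goes back to Refs. [5,6]. The two channels have also been combined to bound oblique parameters [7]. These analyses take the PDF shapes from a global fit. The factorization of Mellin moments of Drell-Yan cross sections is classical [8], and Drell-Yan sum rules have been proposed for the study of hadron structure [9]. The cancellation of hadronic input between NC and CC rates is the idea of Paschos and Wolfenstein [10], whose relation needs an isoscalar target. We have not found the proton-proton sum rule below, or its use for the mixing angle, in the literature.

The question addressed here is whether $s_w^2$ can be measured at the TeV scale without knowing $\alpha(\mu)$ or the shapes of the PDFs. The relations of Section 2 are derived exactly, in the limit and at the order stated. The precision quoted in Section 5 is an analytic estimate whose inputs are listed in Sections 3 and 4. No simulation has been performed.

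## 2 Derivation of the sum rule

We label the final states $\ell^+\ell^-$, $\ell^+\nu$ and $\ell^-\bar\nu$ by $k=0,+,-$. For one lepton flavour we define

$$
\Sigma_k=\int \mathrm d\sigma_k\,m_T^4,\qquad m_T^2=2\,(p_{T1}\,p_{T2}-\vec p_{T1}\cdot\vec p_{T2}), \tag{2}
$$

with the same transverse mass in all three channels. In this section we work at leading twist and at lowest order in the EW couplings, with five massless quarks, $M_W=M_Z=0$ and no cuts. Boson masses, weak corrections and cuts are restored in Section 3.

### 2.1 Leading order

The NC helicity amplitudes are proportional to $g_2^2\,(T_3^qT_3^\ell+t\,Y^qY^\ell)$, with $Y=Q-T_3$. In units of $g_2^2/12$, the quark-lepton chiralities $(LL,LR,RL,RR)$ give

$$
u:\ (-3-t,\,-2t,\,-4t,\,-8t),\qquad d:\ (3-t,\,-2t,\,2t,\,4t).
$$

The CC amplitude is $6V_{ij}$. The sums of squares are

$$
S_u=9+6t+85t^2,\qquad S_d=9-6t+25t^2,\qquad S_{ij}=36\,|V_{ij}|^2 . \tag{3}
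$$

The partonic cross sections are $\hat\sigma=C\,S/\hat s$, with $C=g_2^4/(144^2\pi)$.

At this order $m_T^2=\hat s\sin^2\theta$. The part of the angular distribution that is even in $\cos\theta$ is $\frac38(1+\cos^2\theta)$ in every channel, so that

$$
\overline{\sin^4\theta}=\frac{16}{35},\qquad \overline{\sin^8\theta}=\frac{128}{385}. \tag{4}
$$

The weighted partonic cross section is thus proportional to $\hat s=x_1x_2s$, and the integrals over $x_1$ and $x_2$ separate. We write $\langle f\rangle=\int_0^1\mathrm dx\,x f(x)$ for the momentum fraction of parton $f$. Counting both beam assignments, we find

$$
\Sigma_k=\frac{32}{35}\,C\,s\,M_k, \tag{5}
$$

$$
\begin{aligned}
M_0&=S_u\sum_{i=u,c}\langle i\rangle\langle\bar i\rangle+S_d\sum_{j=d,s,b}\langle j\rangle\langle\bar j\rangle,\\
M_+&=\sum_{i,j}S_{ij}\langle i\rangle\langle\bar j\rangle,\qquad
M_-=\sum_{i,j}S_{ij}\langle\bar i\rangle\langle j\rangle .
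\end{aligned} \tag{6}
$$

Equations (5) and (6) hold for PDFs of any shape.

Their content is clearest for one generation. With $\rho=\langle u\rangle/\langle d\rangle$, we have $36\langle u\rangle\langle\bar u\rangle=\rho M_-$ and $36\langle d\rangle\langle\bar d\rangle=M_+/\rho$. Hence

$$
\boxed{\;36\,\Sigma_0=(9+6t+85t^2)\,\rho\,\Sigma_-+(9-6t+25t^2)\,\frac{\Sigma_+}{\rho}\;} \tag{7}
$$

The antiquarks, the luminosity and $g_2$ have all cancelled. The right-hand side increases with $t$ for $t>0.12$, so Eq. (7) fixes the mixing angle uniquely in the physical range.

The single number $\rho$ cannot be dispensed with. The rescaling $u\to\kappa u$, $\bar d\to\bar d/\kappa$ leaves both CC rates unchanged, and its effect on $\Sigma_0$ can be undone by a shift of $t$.

### 2.2 QCD corrections

We apply collinear factorization [11] at a fixed scale $\mu_0$. The weight $m_T^4$ is infrared safe, is invariant under longitudinal boosts, and contains no external scale. By dimensional analysis, each weighted partonic cross section is $\hat s$ times a function of $\hat s/\mu_0^2$. At order $\alpha_s^n$ this function is a polynomial of degree at most $n$ in $\ln(\hat s/\mu_0^2)$.

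Let $f(N)=\int_0^1\mathrm dx\,x^{N-1}f(x,\mu_0)$ and $\Lambda=\ln(s/\mu_0^2)$. Each power of $\ln(x_1x_2)$ acts as a derivative in $N$. Therefore, to all orders in $\alpha_s$,

$$
\Sigma_k=C\,s\sum_{f,f'}\sum_{n\ge0}h^{k,n}_{ff'}\,(\partial_N+\Lambda)^n\big[f(N)f'(N)\big]_{N=2},\qquad h^{k,n}_{ff'}=\mathcal O(\alpha_s^n). \tag{8}
$$

The coefficients $h$ do not depend on the PDFs. The $n=0$ term contains only momentum fractions, and the shapes enter only through logarithmic moments suppressed by $\alpha_s^n$. The same argument covers the photon PDF, since the weight removes the forward singularity of $\gamma\gamma\to\ell^+\ell^-$.

The first correction has a simple form. The weight is symmetric in the two lepton momenta, so the antisymmetric part of the lepton tensor integrates to zero. At order $\alpha_s$ the symmetric part of the quark tensor does not depend on chirality or flavour. The coefficients are therefore common to the three channels.

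We define $a=\alpha_s(\mu_0)/2\pi$ and $\lambda_f=\langle f\rangle^{-1}\int_0^1\mathrm dx\,x\ln x\,f(x)$. Each product in Eq. (6) is then replaced by

$$
\begin{aligned}
\langle q\rangle\langle\bar q'\rangle\ \to\ &\langle q\rangle\langle\bar q'\rangle\Big[1+a\,c_q-\tfrac{32}{9}\,a\,(\lambda_q+\lambda_{\bar q'}+\Lambda)\Big]\\
&+a\,\langle g\rangle\sum_{f=q,\bar q'}\langle f\rangle\Big[c_g+\tfrac16(\lambda_f+\lambda_g+\Lambda)\Big].
\end{aligned} \tag{9}
$$

The coefficients of the logarithms follow from the independence of $\Sigma_k$ of $\mu_0$, together with

$$
\frac{\mathrm d\langle q\rangle}{\mathrm d\ln\mu_0^2}=a\Big(-\frac{16}{9}\langle q\rangle+\frac16\langle g\rangle\Big).
$$

The constants $c_q$ and $c_g$ are pure numbers. They shift the central prediction, but are not needed for a leading-order error estimate.

## 3 Analysis strategy

With five flavours it is convenient to use Eq. (6) through the ratio

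$$
R=\frac{\Sigma_0}{\Sigma_+^{\,p}\,\Sigma_-^{\,q}}. \tag{10}
$$

We set $\mu_0=1$ TeV, where the SM gives $s_w^2=0.2435$ and $\alpha^{-1}=126.7$ [2]. Then $S_u=19.74$, $S_d=9.66$ and $C=0.99\ \mathrm{fb\,TeV^2}$. As in Ref. [2], the fitted parameter is the initial condition of the running, here at $\mu_0$.

### 3.1 Momentum fractions

We use the same PDF set as Refs. [1,2]. With $q^+=q+\bar q$, the NNPDF3.1 values at 2 GeV are [12]

$$
\begin{gathered}
\langle u^+\rangle=0.348(4),\quad\langle d^+\rangle=0.196(3),\quad\langle u^+-d^+\rangle=0.152(3),\\
\langle s^+\rangle=0.039(3),\quad\langle g\rangle=0.410(4).
\end{gathered} \tag{11}
$$

Momentum conservation gives $\langle c^+\rangle=0.007$. We expand around $\langle\bar u\rangle=0.030$ and $\langle\bar d\rangle=0.037$, close to the values of Ref. [13]. We take $s=\bar s$, $c=\bar c$ and $|V_{us}|^2=0.05$, and neglect CKM mixing with the third generation.

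At leading order, non-singlet momentum fractions scale as $\alpha_s^{32/(9\beta_0)}$, with $\beta_0=11-2n_f/3$. The deviation of the singlet from $3n_f/(16+3n_f)$ scales as $\alpha_s^{(32+6n_f)/(9\beta_0)}$. We use $\alpha_s=0.30$, $0.214$ and $0.0884$ at 2 GeV, $m_b$ and $\mu_0$. For each of the four lighter quarks and antiquarks this gives

$$
\langle q\rangle(\mu_0)=0.575\,\langle q\rangle(2\ \mathrm{GeV})+0.0184. \tag{12}
$$

At $\mu_0$ the fractions of $(u,d,\bar u,\bar d,s,c,b,g)$ are

$$
(0.201,\ 0.110,\ 0.0356,\ 0.0397,\ 0.0296,\ 0.0204,\ 0.0148,\ 0.484).
$$

It follows that $(M_0,M_+,M_-)=(0.2022,\,0.3057,\,0.1605)$. The derivatives are given in Table 1.

**Table 1.** Derivatives of the logarithm of each quantity with respect to the momentum fractions at $\mu_0$. The antiquark derivatives are taken at fixed $\langle u^+\rangle$ and $\langle d^+\rangle$.

| | $u^+$ | $d^+$ | $\bar u$ | $\bar d$ | $s=\bar s$ | $c=\bar c$ |
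|---|---|---|---|---|---|---|
| $M_0$ | 3.47 | 1.90 | 16.14 | 3.36 | 2.83 | 3.98 |
| $M_+$ | 4.62 | 0 | −4.62 | 22.61 | 3.47 | 3.54 |
| $M_-$ | 0 | 7.81 | 23.77 | −7.81 | 4.75 | 7.54 |
| $R_A$ | 1.58 | −4.04 | −0.03 | 0.03 | −2.20 | −3.20 |
| $R_B$ | 1.94 | −3.31 | 1.84 | 1.03 | −1.49 | −2.23 |

### 3.2 Choice of the exponents

Equations (3) and (6) give $\partial\ln M_0/\partial\ln s_w^2=1.08$. Since $C\propto\alpha^2/s_w^4$, at fixed PDFs we have

$$
\delta\ln R=\big[1.08+2(p+q-1)\big]\,\delta\ln s_w^2-(p+q-1)\,\big(2\,\delta\ln\alpha+\delta\ln\mathcal L\big), \tag{13}
$$

where $\mathcal L$ is the integrated luminosity. For the NC rate alone, $p=q=0$, the sensitivity to $s_w^2$ is $-0.92$. This agrees with the magnitude 0.9 found in Ref. [2].

We consider two choices.

- **$R_A$, with $(p,q)=(0.41,0.76)$.** These exponents cancel both antiquark derivatives. The remaining inputs are the fractions $\langle q^+\rangle$, which are matrix elements of the quark energy-momentum tensor. The sensitivity to $s_w^2$ is 1.42. We use $R_A$ with the SM value of $\alpha(\mu_0)$, although an error in $\alpha$ propagates with a factor 0.24, against 2.2 for the NC rate.
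- **$R_B$, with $(p,q)=(1/3,2/3)$.** The value of $\alpha(\mu_0)$, the luminosity and the constant $c_q$ cancel exactly. The sensitivity to $s_w^2$ is 1.08.

The ratio $R_B$ retains a weak dependence on the slope of $\alpha$. A change $\beta$ in $\mathrm d\ln\alpha/\mathrm d\ln\mu^2$ shifts $\ln R_B$ by $2\beta\Delta$. Here $\Delta$ is the weighted mean of $\ln m^2$ in the NC sample minus the $(1/3,2/3)$ average of the CC means, with $m$ the lepton-pair mass. This quantity can be measured from the $m_T$ spectra. For $|\Delta|\le0.3$ the bias on $\ln s_w^2$ is at most $0.56|\beta|$. For the NC rate it is $2.2\,|\beta|\ln(\mu_0^2/M_Z^2)\simeq10|\beta|$.

### 3.3 Cuts and electroweak corrections

In a measurement, events are selected above a threshold in $m_T$ and within the lepton acceptance. Each is weighted by $m_T^4/K_k(m_T)$. The fixed function $K_k$ is the predicted correction to the spectrum from boson masses, weak loops and the SM running around $\mu_0$. The measured sums can then be written as

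$$
\Sigma_k^{\rm fid}=\Sigma_k-X_k . \tag{14}
$$

This defines $X_k$, which is a PDF integral with a calculable kernel. It is dominated by the removed low-mass region.

We tune the three thresholds so that $X_k=F\,\Sigma_k$ for the reference PDFs, with a common $F$. Let $R_X$ be the ratio (10) formed from the $X_k$. For any small variation of the PDFs,

$$
\delta\ln R^{\rm fid}=\frac{\delta\ln R-F\,\delta\ln R_X}{1-F}. \tag{15}
$$

The size of $F$ can be estimated from the resonant $W\to\ell\nu$ cross section, $\sigma_W=20.48$ nb at 13 TeV and $7.30$ nb at 5.02 TeV [14]. In the narrow-width approximation, the massless-boson spectrum $m^4\,\mathrm d\sigma/\mathrm dm^2$ at $m=M_W$ equals $\sigma_WM_W\Gamma_W/\pi=1.09\times10^3\ \mathrm{fb\,TeV^2}$. The two energies show that it falls as $(m^2/s)^{-0.54}$. Integrating up to 200 GeV gives $36\ \mathrm{fb\,TeV^4}$, which is 23% of the total $2Cs(M_++M_-)=156\ \mathrm{fb\,TeV^4}$.

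We therefore adopt $F=1/4$. It corresponds to thresholds near 200 GeV, where the ATLAS CC measurement [15] begins.

## 4 Uncertainties

**Momentum fractions.** The first three errors in Eq. (11) imply a covariance of $8\times10^{-6}$ between $\langle u^+\rangle$ and $\langle d^+\rangle$. In addition we assign errors of 0.004 to $\langle c^+\rangle$, 0.004 to $\langle\bar u+\bar d\rangle$ and 0.002 to $\langle\bar d-\bar u\rangle$. These and the error on $\langle s^+\rangle$ are taken as independent. With Table 1, the contributions in units of $10^{-3}$ are:

| | $u^+,d^+$ | strange | charm | antiquarks |
|---|---|---|---|---|
| $R_A$ | 9.2 | 3.3 | 6.4 | 0 |
| $R_B$ | 7.5 | 2.2 | 4.5 | 5.8 |

Adding them in quadrature and multiplying by the factor 0.575 of Eq. (12) gives $\delta\ln R_A=0.67\%$ and $\delta\ln R_B=0.62\%$. The error on the constant term of Eq. (12) contributes less than 0.1% and is neglected.

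**Shapes of the PDFs.** Differentiating Eq. (9) for $f=(u,d,\bar u,\bar d,s,c,b,g)$, we obtain

$$
\begin{aligned}
\partial\ln R_A/\partial\lambda_f&=(-5,\,7,\,-6,\,8,\,-1,\,3,\,1,\,-10)\times10^{-3},\\
\partial\ln R_B/\partial\lambda_f&=(-6,\,6,\,-9,\,5,\,-1,\,2,\,1,\,-2)\times10^{-3}.
\end{aligned} \tag{16}
$$

In both cases the absolute values add up to at most about 0.04. At this order, an arbitrary deformation of the PDFs at fixed momentum fractions therefore obeys

$$
|\delta\ln R|\lesssim0.04\,\max_f|\delta\lambda_f| . \tag{17}
$$

Displacing every momentum distribution by 5% in $x$, each in the worst direction, changes $R$ by at most 0.2%. We use this value as an error.

**Removed region.** The integrals $X_k$ mostly involve the range of $x$ probed by resonant production. There the ratios $W^+/W^-$ and $W/Z$ have been measured with systematic errors of 0.7% and 0.8% [14]. We assume $\delta\ln R_X=1\%$, uncorrelated with the momentum fractions. This allowance must also cover the flavour dependence of the EW corrections that $K_0$ does not remove.

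**Statistics.** For Poisson-distributed events, the variance of a weighted sum is the integral of the squared weight. The weight $m_T^8$ factorizes as in Eq. (5), with $N=4$ moments in place of momentum fractions. We call the resulting combinations $M_k^{(4)}$. Using Eq. (4), for an efficiency $\epsilon$ and two lepton flavours,

$$
\mathrm{Var}\,\ln R^{\rm fid}\simeq\frac{35}{22}\,\frac{s}{4C\epsilon\mathcal L}\,\frac{r_0+p^2r_++q^2r_-}{(1-F)^2},\qquad r_k=\frac{M_k^{(4)}}{M_k^2}. \tag{18}
$$

Only rough values of the $r_k$ are needed, so we use the Les Houches benchmark PDFs [16]. At the input scale, their $N=4$ moments for $(u,d,\bar u,\bar d,g)$ are $(432,\,140,\,6.2,\,8.8,\,114)\times10^{-4}$. Leading-order evolution from $\alpha_s=0.35$ to $0.079$, corresponding to 3 TeV, multiplies each quark moment by 0.267 and adds $0.8\times10^{-4}$. This gives

$$
(r_0,r_+,r_-)=(1.7,\,1.4,\,1.3)\times10^{-3}.
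$$

For $\sqrt s=13.6$ TeV, $\mathcal L=3000\ \mathrm{fb}^{-1}$ and $\epsilon=0.8$, the errors are 1.22% on $R_A$ and 1.16% on $R_B$. Backgrounds and higher orders are not included in Eq. (18).

These numbers also locate the scale of the measurement. The retained NC weight has $(\overline{m^4})^{1/4}\simeq2$ TeV. The power law of Section 3.3, which overestimates the spectrum at larger masses, puts the median of the retained CC weight above 0.6 TeV. This motivates the choice $\mu_0=1$ TeV.

**Other sources.** We assign 1% each to the luminosity and to the QCD corrections common to all channels. They affect only $R_A$.

The remaining experimental and theoretical errors are collected in one fully correlated uncertainty $\eta$ on the CC rates relative to the NC rate. Our reference value, $\eta=0.9\%$, combines two assumptions:

- The experimental part is 0.75%. This is the 3% reached by ATLAS at low $m_T$ [15], divided by the factor of four adopted in Refs. [1,2] for the HL-LHC.
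- The theoretical part is 0.5%. This is half the square of the $-10\%$ EW correction at $m_T=1$ TeV [15], and presumes that the two-loop logarithms [17] are included in the prediction.

## 5 Results

We convert the errors of Section 4 into errors on $s_w^2$ with Eqs. (13) and (15). The outcome is shown in Table 2.

**Table 2.** Estimated relative uncertainty, in percent, on $\sin^2\theta_w^{\overline{MS}}(1\ \mathrm{TeV})$ for one experiment at the HL-LHC. The last column is the 500–1500 GeV bin of Ref. [2].

| | $R_A$ | $R_B$ | Refs. [1,2] |
|---|---|---|---|
| Value of $\alpha(\mu_0)$ | SM | not needed | SM |
| Momentum fractions | 0.63 | 0.76 | |
| Shapes | 0.19 | 0.25 | |
| Removed region | 0.23 | 0.31 | |
| **All PDF sources** | **0.70** | **0.85** | **1.6** |
| Statistics | 0.85 | 1.07 | |
| Luminosity and common QCD | 0.17 | 0 | |
| Relative normalization | $0.82\,\eta$ | $0.92\,\eta$ | |
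| **Total, $\eta=0.9\%$** | **1.3** | **1.6** | **1.9** |

With the same PDF set and the same assumption on $\alpha$, the ratio $R_A$ reduces the PDF uncertainty by a factor of 2.3. The total falls from 1.9% to 1.3%. The ratio $R_B$ drops the assumption on $\alpha(\mu_0)$ and still improves on the earlier total. In both cases the largest single error is statistical.

The gain does not rest on the precise value of $\eta$. If the full square of the EW correction is taken as an error, as in Ref. [2], the totals become 1.5% and 1.8%. They stay below 1.9% as long as $\eta<1.8\%$ for $R_A$ and $\eta<1.4\%$ for $R_B$.

The choice of PDF set now matters mainly through one number. Each 0.001 of uncertainty on $\langle u^+-d^+\rangle$ at 2 GeV contributes 0.15% to $s_w^2$ for $R_A$, and 0.19% for $R_B$. The error of 0.007 quoted by CT18 [18] would contribute 1.1% and 1.3%. Global fits also differ in the central value of this moment [12], and those differences propagate with the same factors. For comparison, the PDF error of Ref. [2] ranges from 0.8% for NNPDF4.0 to 1.8% for CT18A, and depends on the $x$ dependence of each set.

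The method has three limitations:

1. It gives one point on the running curve, averaged over a broad range of masses, whereas Refs. [1,2] give six.
2. It brings no gain with 300 fb$^{-1}$, where the statistical error alone is 2.7%.
3. The totals rely on leading-order sensitivities and on the assumed values of $F$, $\delta\ln R_X$, $\eta$ and the auxiliary PDF errors. They should be confirmed by a full simulation.

## 6 Conclusions and future prospects

We have shown that $m_T^4$-weighted Drell-Yan rates in proton-proton collisions are fixed by parton momentum fractions. Their dependence on the shapes of the PDFs starts at order $\alpha_s$, where it obeys Eq. (17), or enters through the calculable remainder in Eq. (14). Ratios of these rates determine the weak mixing angle near 1 TeV, with an estimated HL-LHC precision of 1.3% if the SM value of $\alpha(\mu)$ is used and 1.6% if it is not.

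The momentum fractions can be taken from data below the weak scale, which cannot absorb effects of new physics at the TeV scale. They can also be computed in lattice QCD, where a flavour decomposition in the continuum limit is now available [19]. The main hadronic input to this test of the SM could thus eventually come from first principles.

## References

[1] C. L. Del Pio et al., "Probing the weak mixing angle at high energy", arXiv:2307.10737.

[2] S. Amoroso et al., "Probing the weak mixing angle at high energies at the LHC and HL-LHC", arXiv:2302.10782, Tables 1–3.

[3] A. Bodek, H.-S. Seo and U.-K. Yang, arXiv:2611.23924.

[4] E. Cole et al., "Tailored PDFs for New Physics searches", arXiv:2602.20235.

[5] D. Rainwater and T. M. P. Tait, Phys. Rev. D 75 (2007) 115014.

[6] D. S. M. Alves, J. Galloway, J. T. Ruderman and J. R. Walsh, JHEP 02 (2015) 007, arXiv:1410.6810.

[7] M. Farina et al., Phys. Lett. B 772 (2017) 210; G. Panico, L. Ricci and A. Wulzer, arXiv:2103.10532.

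[8] S. D. Drell and T.-M. Yan, Phys. Rev. Lett. 25 (1970) 316; G. Altarelli, R. K. Ellis and G. Martinelli, Nucl. Phys. B 157 (1979) 461.

[9] R. S. Bhalerao and J. T. Londergan, arXiv:hep-ph/9712348.

[10] E. A. Paschos and L. Wolfenstein, Phys. Rev. D 7 (1973) 91.

[11] J. C. Collins, D. E. Soper and G. Sterman, arXiv:hep-ph/0409313.

[12] H.-W. Lin et al., Prog. Part. Nucl. Phys. 100 (2018) 107, arXiv:1711.07916, Table 3.5.

[13] T.-J. Hou et al., "Connected and Disconnected Sea Partons from CT18 Parametrization of PDFs", arXiv:2206.02431.

[14] CMS Collaboration, JHEP 04 (2025) 162, arXiv:2408.03744.

[15] ATLAS Collaboration, arXiv:2502.21088.

[16] M. Dittmar et al., "Parton Distributions: Summary Report", arXiv:hep-ph/0511119.

[17] J. M. Lindert and L. Mai, "Logarithmic EW corrections at two-loop", arXiv:2604.14320.

[18] T.-J. Hou et al., Phys. Rev. D 103 (2021) 014013, arXiv:1912.10053.

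[19] C. Alexandrou et al., "Spin and momentum fraction carried by partons in the nucleon", arXiv:2607.21230.
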